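\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ha}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fF}{\mathfrak F}
\newcommand{\sP}{\mathsf P}
\newcommand{\sU}{\mathsf U}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sH}{\mathsf H}
\newcommand{\bnu}{{\boldsymbol\nu}}
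\newcommand{\bla}{{\boldsymbol\lambda}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\diag}{diag}

\title{The Fyodorov--Hiary--Keating law for $L$-functions\\ over a fixed function field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a curve of any genus, with a rational point, over a fixed finite field. We study the maximum on the critical line of the $L$-functions of cusp forms on $\GL_n$ over this curve, in a harmonically weighted family whose rank grows with its conductor. If $N$ is the number of zeros, we prove that the logarithm of the maximum, centered by $\log N-\frac34\log\log N$, converges in distribution. The limit is a Gumbel variable shifted by the mass of a critical multiplicative chaos, whose covariance is given by the zeta function of the curve. The main step is an evaluation of the joint moments of traces of Frobenius far beyond the conductor.
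\end{abstract}

\section{Introduction}

Let $X$ be a smooth, projective, geometrically connected curve of genus $g_X$ over $\F_q$, with function field $F$ and adeles $\A$. By \cite{Laf,Del}, the $L$-function of a unitary cuspidal representation $\pi$ of $\GL_n(\A)$, $n\ge2$, is the characteristic polynomial of a unitary matrix:
\[
L(s,\pi)=\det(1-q^{1/2-s}\Theta_\pi),\qquad \Theta_\pi\in U(N).
\]
We are interested in $\max_{t\in\mathbb R}\log|L(\frac12+it,\pi)|=\cM(\Theta_\pi)$, where
\[
\cM(\Theta)\coloneqq\max_{|z|=1}\log|\det(1-z\Theta)|,\qquad m_N\coloneqq\log N-\tfrac34\log\log N .
\]

The Fyodorov--Hiary--Keating conjecture \cite{FHK,FK} has two halves. The first says that $\cM-m_N$ converges in law for a Haar unitary matrix. This was proved by Paquette and Zeitouni \cite{PZ}, and the limit was identified in \cite{LNPZ}. The second half, which motivates the first, predicts the same behavior on the critical line for the Riemann zeta function, and by extension in families of $L$-functions. For zeta the centered maximum is tight \cite{ABR1,ABR2}. To our knowledge, convergence in law has not been proved for any family of $L$-functions over a fixed global field. We prove it for the following one.

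Fix a place $\infty$ of $F$. Assume that $X\setminus\infty$ has an $\F_q$-point, and that $\kappa\coloneqq2g_X-2+\deg\infty$ is positive, as it always is when $g_X\ge1$. Let $Q\neq\infty$ be a place of degree $d$. Let $\mathcal F$ be the family of cuspidal representations of $\GL_n(\A)$ which have a prescribed supercuspidal type of depth zero at $\infty$, have conductor exponent one and ramified central character at $Q$, and are unramified elsewhere. All of them have $N=\kappa n+d$. We sample $\pi\in\mathcal F$ with the harmonic (Petersson) weights, and write $\PP$ for the resulting law; see Section \ref{sec:prelim}. We keep $q$, $X$ and $\infty$ fixed and let
\begin{equation}\label{eq:regime}
N\to\infty,\qquad \min(n,d)\ge N^{99/100}.
\end{equation}
For example, one may take $d=n$.

Put $a_k\coloneqq q^{-k}\,\#(X\setminus\infty)(\F_{q^k})$, so that $a_k>0$ and $a_k=1+O(q^{-k/2})$. With independent standard complex Gaussians $\mathcal N_k$, define
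\begin{equation}\label{eq:chaos}
\begin{aligned}
\mathsf G(z)&\coloneqq\Re\sum_{k\ge1}\sqrt{a_k/k}\;\mathcal N_kz^k,\\
\mathscr D(\mathsf G)&\coloneqq\lim_{r\uparrow1}\,(1-r^2)\int_0^{2\pi}\Bigl(\log\tfrac1{1-r^2}-\mathsf G(re^{i\theta})\Bigr)_+e^{2\mathsf G(re^{i\theta})}\frac{d\theta}{2\pi}.
\end{aligned}
\end{equation}
The limit exists in probability and is the total mass of a critical Gaussian multiplicative chaos. In the variable $z=q^{1/2-s}$, the covariance of $\mathsf G$ is $\frac12\log|\zeta_{X\setminus\infty}(s+\overline{s'})|$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_*>0$ such that, in the limit \eqref{eq:regime}, for every $y\in\mathbb R$,
\[
\PP\Bigl(\max_{t\in\mathbb R}\log|L(\tfrac12+it,\pi)|\le m_N+y\Bigr)\longrightarrow\E\exp\bigl(-C_*e^{-2y}\mathscr D(\mathsf G)\bigr).
\]
Thus the centered maximum converges to the sum of $\frac12\log(C_*\mathscr D(\mathsf G))$ and an independent Gumbel variable of scale $\frac12$.
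\end{theorem}

\begin{remark}
The constant $C_*$ is the one for Haar unitary matrices, which correspond to $a_k\equiv1$. The arithmetic enters only through the variances $a_k$. The theorem is unconditional and allows every $q$, including $q=2$. The growth of the rank is essential to the proof. We obtain nothing for families of bounded rank, or for the Riemann zeta function.
\end{remark}

Theorem \ref{thm:main} follows from a comparison of $\Theta_\pi$ with an explicit matrix ensemble, which we state after some preliminaries.

\subsection{Automorphic preliminaries and formulation of the comparison theorem}\label{sec:prelim}

For a place $x$, let $\OO_x$, $\varpi_x$ and $q_x=q^{\deg x}$ be the local ring, a uniformizer and the size of the residue field. Matrices act on row vectors, and $e_1,\dots,e_n$ is the standard basis. Let $K_1\subset\prod_x\GL_n(\OO_x)$ consist of the matrices whose last row at $Q$ is congruent to $e_n$. Let $(\rho,V_\rho)$ be any irreducible cuspidal unitary representation of $\GL_n(\OO_\infty/\varpi_\infty)$, regarded as a representation of $K_1$. Let $\mathcal A$ be the space of functions
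\[
\phi:\GL_n(F)\backslash\GL_n(\A)\to V_\rho,\qquad \phi(gk)=\rho(k)^{-1}\phi(g)\quad(k\in K_1).
\]
Since $\rho$ is cuspidal, so is every element of $\mathcal A$.

Let $\sU_n$ be the upper triangular unipotent group. Fix a nontrivial character $\psi$ of $F\backslash\A$, put $\psi(u)=\psi(\sum_i u_{i,i+1})$ for $u\in\sU_n(\A)$, and let $W_\phi$ be the Whittaker coefficient of $\phi$. Choose an idele $\fa$ such that $\psi(\fa_x\,\cdot)$ has conductor $\OO_x$ for $x\ne\infty$, and $\varpi_\infty\OO_\infty$ at $\infty$. Then $|\fa|=q^\kappa$. The first Fourier coefficient of $\phi$ is $W_\phi(y_0)$, where $y_0\coloneqq\diag(\fa^{n-1},\dots,\fa,1)$.

Let $\mathcal F^+$ be the finite set of cuspidal representations which contribute to $\mathcal A$ and whose central character is trivial on a fixed idele of degree one. Give $\pi\in\mathcal F^+$ the weight $\sum_\phi|W_\phi(y_0)|^2$, summed over an orthonormal basis of its contribution. Let $\PP^+$ be the law obtained by sampling with these weights and then twisting by $e^{i\vartheta\deg\det}$, with $\vartheta$ uniform. The twist rotates $\Theta_\pi$ and does not change $\cM$. The family $\mathcal F\subset\mathcal F^+$ consists of the representations whose central character is ramified at $Q$, and $\PP$ is $\PP^+$ conditioned on $\mathcal F$. For $\pi\in\mathcal F$ the weight has a single term. At $\infty$, the conductor exponent is $n$ and the Euler factor is $1$.

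Let $\Ha$ be Haar measure on $U(N)$, and define a probability measure $\Q$ by
\begin{equation}\label{eq:model}
\frac{d\Q}{d\Ha}\ \propto\ w(\Theta)\coloneqq\exp\Bigl(-\sum_{k\ge1}\frac{b_k}{k}|\tr\Theta^k|^2\Bigr),\qquad b_k\coloneqq a_k^{-1}-1 .
\end{equation}

\begin{theorem}\label{thm:moments}
Assume \eqref{eq:regime}. Uniformly in $l\le N^{1/100}$ and in integers $k_1,\dots,k_l$ with $\sum_i|k_i|\le N^{101/100}$,
\[
\E_\PP\prod_{i=1}^l\tr\Theta_\pi^{k_i}=\E_\Q\prod_{i=1}^l\tr\Theta^{k_i}+O\bigl(e^{-N^{3/4}}\bigr).
\]
\end{theorem}

In the language of correlations of zeros, this allows test functions with Fourier support of size $N^{1/100}$.

\subsection{Related literature}

For Haar unitary matrices, the first two terms of $m_N$ were established in \cite{ABB} and \cite{PZ18}, and tightness in \cite{CMN}. Convergence in law and the identification of the limit are due to \cite{PZ,LNPZ}, and we use both as input. For zeta, the leading order was found in \cite{Naj,ABBRS}, an upper bound to second order in \cite{Har}, and tightness in \cite{ABR1,ABR2}. See \cite{Ath} for Dirichlet $L$-functions, and \cite{Oui} for convergence in law on expanding intervals slightly off the critical line. On the line itself, the limit depends on the fine structure of the zeros near a high point. This is the obstacle to going beyond tightness.

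Over function fields, Katz and Sarnak \cite{KS} proved equidistribution of Frobenius as $q\to\infty$, a limit in which the Euler product disappears. For fixed large $q$, homological stability \cite{BDPW,MPPRW,Wan} gives moments and ratios of quadratic $L$-functions in a range limited by $q$. Sawin \cite{Saw} proposed to model $L$-functions at fixed $q$ by Haar measure, reweighted by the density of the random Euler product. The ensemble \eqref{eq:model} is the instance of his construction for our family, and Theorem \ref{thm:moments} confirms it.

Orthogonality of Hecke eigenvalues and moments of $L$-functions on $\GL_n$, for fixed $n$, have been studied through relative trace formulae; see \cite{Blo,JN}. Iwaniec and Li \cite{IL} showed that orthogonality beyond the conductor is obstructed by additive twists, and the same obstruction appears here. We use the geometric form of the Whittaker expansion, due to Drinfeld and Laumon and described in \cite{FGV}. We also use Harder's principle that cusp forms vanish on very unstable bundles, and the exchange of roots of \cite{JPSS,GRS}. Our passage from moments to the maximum uses a barrier, as in \cite{Bra}, and is similar in spirit to results on bounded independence such as \cite{Baz}.

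\subsection{A high level description of the proof}

An irreducible character of $U(N)$ is built from two partitions whose lengths add up to at most $N$, so one of them has length at most $N/2$. It therefore suffices to prove an orthogonality relation for pairs of Schur functions of which only one is short.

A polynomial in the Satake parameters defines a function on pairs $(E,s)$, where $E$ is a vector bundle of rank $n$ and $s$ is a section. Averages over the family agree exactly with averages over random Euler products, apart from the contribution of bundles with $H^0(E(-Q))\ne0$. Such a bundle has a very positive subbundle of small rank $j$, and our function equals its constant term along that subbundle. The constant term is automorphic on $\GL_j$, so we can estimate it by the Riemann hypothesis for $\GL_j$. Only poles of $L$-functions could make it large, and a short Schur function has too small a degree in these poles.

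This gives Theorem \ref{thm:moments}. To reach the maximum, we approximate the number of high points under a barrier by a polynomial in the traces. This number has exponential tails on a polylogarithmic scale, so polylogarithmically many moments determine whether it vanishes.

\subsection{Glossary}

Constants may depend on $X$, on $\infty$ and on the fixed numbers $y,\epsilon$ below, but not on $n$, $Q$ or $\rho$. We assume \eqref{eq:regime} and that $N$ is large. We write $A\lesssim B$ if $A\le\exp(O(N^{3/5}))B$. A quantity is \emph{negligible} if its modulus is $\lesssim\exp(-N^{4/5})$.

\begin{center}
\begin{tabular}{lll}
\toprule
Symbol & Value & Meaning\\
\midrule
$m$ & $\lfloor N^{1/100}\rfloor$ & bound on Durfee squares\\
$M$ & $N^{101/100}$ & bound on degrees\\
$J$ & $4M/d=O(N^{0.02})$ & bound on the rank of the positive subbundle\\
$R$ & $4\sqrt{\kappa M}$ & bound on the degree of a zero divisor\\
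$\Gamma$ & $2R+\kappa$ & size of a gap between slopes\\
$D$ & $N^{9/10}$ & truncation degree at the places of a zero divisor\\
\bottomrule
\end{tabular}
\end{center}

\section{The arc of the proof}

In this section we derive both theorems from three propositions, which are proved in Sections \ref{sec:model}--\ref{sec:ct}.

\subsection{Symmetric functions}

Let $\Lambda$ be the ring of symmetric functions, with power sums $p_k$, complete functions $h_k$, Schur functions $s_\lambda$ and Littlewood--Richardson coefficients $c^\lambda_{\zeta\eta}$; see \cite{Mac}. We evaluate it on $U(N)$ by setting $p_k=-\tr\Theta^k$. Then $\sum_k h_kz^k=\det(1-z\Theta)$. The function $s_\lambda$ vanishes if $\lambda_1>N$, and otherwise is, up to sign, the character whose highest weight is the conjugate partition $\lambda'$.

Let $\langle\cdot,\cdot\rangle_a$ be the $L^2$ inner product when the $p_k$ are independent complex Gaussians with $\E|p_k|^2=ka_k$. For the constant sequence $1$ this is the Hall inner product. If $\Pi$ projects onto the span of the $s_\lambda$ with $\lambda_1\le N$, then
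\begin{equation}\label{eq:haar}
\E_\Ha[G\overline{G'}]=\langle G,\Pi G'\rangle_1 .
\end{equation}
For a geometrically decaying sequence $t$, put $\cE_t\coloneqq\exp(\sum_k t_kp_k/k)$. Then
\begin{equation}\label{eq:laplace}
\|\cE_t\|_a^2=\exp\sum_k\frac{a_k|t_k|^2}k,\qquad \E_\Ha|\cE_t|^2\le\exp\sum_k\frac{|t_k|^2}k .
\end{equation}

Call $\lambda$ \emph{admissible} if $|\lambda|\le M$ and its Durfee square has side at most $m$. Call it \emph{short} if in addition $\lambda_1\le N/2$. Both properties pass to subpartitions. There are at most $(M+1)^{2m}\lesssim1$ admissible partitions.

\begin{lemma}\label{lem:tame}
If $\lambda$ is admissible, then $s_\lambda=\int\cE_t\,d\varsigma(t)$ for a complex measure $\varsigma$ of total variation $\lesssim1$, supported on sequences with $|t_k|\le2m(1-1/M)^k$. Consequently $\|s_\lambda^l\|_{a'}\lesssim1$ for each fixed $l$ and each fixed bounded positive sequence $a'$, and $\sum_{\zeta,\eta}c^\lambda_{\zeta\eta}\lesssim1$.
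\end{lemma}

\begin{proof}
By Giambelli's formula, $s_\lambda$ is a determinant of size at most $m$ in hook Schur functions. The hooks have the generating function $(\cE_t-1)/(z+z')$, with $t_k=z^k-(-z')^k$. Extracting coefficients on the circles $|z|=1-1/M$ and $|z'|=1-2/M$ gives the representation. The norm bound follows from \eqref{eq:laplace}. Finally, $\sum_{\zeta,\eta}(c^\lambda_{\zeta\eta})^2=\|s_\lambda\|_{a'}^2$ for $a'\equiv2$.
\end{proof}

\subsection{One-sided orthogonality}

\begin{proposition}\label{prop:arith}
If $\lambda$ is admissible and $\xi$ is short, then $\E_\PP[s_\lambda\overline{s_\xi}]-\langle s_\lambda,s_\xi\rangle_a$ is negligible.
\end{proposition}

\begin{proposition}\label{prop:model}
The same holds with $\Q$ in place of $\PP$. Moreover, $w$ and $d\Q/d\Ha$ are bounded in $L^p(\Ha)$, uniformly in $N$, for some $p>1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
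Multiplying the numerator in Weyl's character formula by $\tr\Theta^k$ gives the sum of the $N$ numerators in which one exponent is shifted by $k$. Hence $\prod_i\tr\Theta^{k_i}$ is a signed sum of at most $N^l\lesssim1$ irreducible characters. Write the highest weight of one of them as $(\lambda_1,\lambda_2,\dots,-\xi_2,-\xi_1)$, where $\lambda,\xi$ are partitions with at most $N$ parts in total. At most $l$ of its exponents lie outside $[0,N-1]$, so both Durfee squares have side at most $l$. Also $|\lambda|+|\xi|\le\sum_i|k_i|\le M$.

By \cite{Koi}, this character equals
\[
\sum_\zeta(-1)^{|\zeta|}\chi_{\lambda/\zeta}(\Theta)\,\overline{\chi_{\xi/\zeta'}(\Theta)},
\]
where $\chi$ denotes a skew Schur function of the eigenvalues. One of $\lambda,\xi$ has at most $N/2$ parts, so its conjugate is short. By Lemma \ref{lem:tame}, $\prod_i\tr\Theta^{k_i}$ is therefore a linear combination of the products in Proposition \ref{prop:arith} and their complex conjugates, with coefficients of total modulus $\lesssim1$. Now apply Propositions \ref{prop:arith} and \ref{prop:model}.
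\end{proof}

\subsection{The limit law}

\begin{proposition}\label{prop:max}
For $y\in\mathbb R$ and $0<\epsilon<1$,
\[
\PP(\cM\le m_N+y-\epsilon)\le\Q(\cM\le m_N+y+\epsilon)+o(1),
\]
and the same holds with $\PP$ and $\Q$ exchanged.
\end{proposition}

The random matrix input is the following. Let $\mathsf G_1$ be the field \eqref{eq:chaos} with $a_k\equiv1$.

\begin{theorem}[\cite{PZ,LNPZ}]\label{thm:cue}
The limit $\mathscr D(\mathsf G_1)$ exists in probability and lies in $(0,\infty)$. There is $C_*>0$ such that, for all $y$, all $k$ and all bounded continuous $f$,
\[
\E_\Ha\bigl[f(p_1,\dots,p_k)\mathbf 1\{\cM\le m_N+y\}\bigr]\to\E\bigl[f(\mathcal N_1,\dots,\sqrt k\,\mathcal N_k)\exp(-C_*e^{-2y}\mathscr D(\mathsf G_1))\bigr].
\]
\end{theorem}

This joint form is read off as follows. The approximations in \cite[Sections 2.5--2.9]{PZ}, which yield Theorem 1.1 of that paper, are stated for the conditional law given the first $k_2$ Verblunsky coefficients, with $k_2\to\infty$ after $N$. The convergence therefore holds jointly with the Verblunsky coefficients, and the random shift is their derivative martingale $\mathscr B_\infty$. In the same coupling the $p_k$ converge almost surely to independent Gaussians, and $\mathscr B_\infty$ is almost surely a constant multiple of the corresponding $\mathscr D(\mathsf G_1)$ \cite[Theorem 1.5, Proposition 1.7, Theorem 1.9]{LNPZ}.

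\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\E_\Ha|p_k|^2\le k$ and $b_k=O(q^{-k/2})$, the series in \eqref{eq:model} converges in $L^1(\Ha)$ uniformly in $N$. By Proposition \ref{prop:model}, $w$ is uniformly integrable. Put $w_\infty=\exp(-\sum_k b_k|\mathcal N_k|^2)$. Theorem \ref{thm:cue} gives
\[
\Q(\cM\le m_N+y)\to\E\bigl[w_\infty\exp(-C_*e^{-2y}\mathscr D(\mathsf G_1))\bigr]/\E w_\infty .
\]
Tilting by $w_\infty$ is an equivalent change of measure, under which the $\mathcal N_k$ are independent Gaussians of variance $1/(1+b_k)=a_k$. It turns $\mathsf G_1$ into $\mathsf G$. So the limit \eqref{eq:chaos} exists, and the right side above is the one in Theorem \ref{thm:main}. It is continuous in $y$, and Proposition \ref{prop:max} completes the proof.
\end{proof}

\section{The reweighted ensemble}\label{sec:model}

\begin{proof}[Proof of Proposition \ref{prop:model}]
Let $\mathsf g_k$ be auxiliary independent standard complex Gaussians, and let $\beta_k=\sqrt{-b_k}$, which is real or imaginary. Put $z_k=\beta_k\sqrt k\,\mathsf g_k$ and $z_k'=\overline{\beta_k}\sqrt k\,\mathsf g_k$. Then $w=\E_{\mathsf g}[\cE_z\overline{\cE_{z'}}]$. By \eqref{eq:laplace},
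\begin{equation}\label{eq:Lp}
\E_{\mathsf g}\E_\Ha|\cE_z\cE_{z'}|^p\le\E_{\mathsf g}\exp\Bigl(p^2\sum_{k:\,b_k<0}|b_k||\mathsf g_k|^2\Bigr).
\end{equation}
This is finite for some $p>1$, because $\inf_k b_k>-1$. The same bound holds when $\Ha$ is replaced by the Gaussian law that defines $\langle\cdot,\cdot\rangle_1$.

Under that Gaussian law, the mean of $ws_\lambda\overline{s_\xi}$ is $\langle s_\lambda,s_\xi\rangle_a\prod_k a_k$. For fixed $\mathsf g$, by \eqref{eq:haar}, the Gaussian and Haar means of $s_\lambda\cE_z\overline{s_\xi\cE_{z'}}$ differ by
\[
\langle s_\lambda\cE_z,(1-\Pi)s_\xi\cE_{z'}\rangle_1 .
\]
Since $\xi$ is short, only the terms of $\cE_{z'}$ of degree larger than $N/2$ contribute. Extract them by Cauchy's formula, replacing $z'_k$ by $u^kz_k'$ with $|u|=q^{1/8}$. By Lemma \ref{lem:tame} and \eqref{eq:laplace}, the difference is $\lesssim q^{-N/16}e^{C\Xi}$, where $\Xi=\sum_k q^{-k/4}|\mathsf g_k|^2$.

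This is negligible on $\{\Xi\le c_0N\}$ for a small constant $c_0$. The complement has exponentially small probability in $N$. Its contribution to each mean is negligible by H\"older's inequality, \eqref{eq:Lp} and the moment bounds of Lemma \ref{lem:tame}, which also hold under $\Ha$ by \eqref{eq:haar}. Taking $\lambda=\xi=\emptyset$ shows that $\E_\Ha w-\prod_k a_k$ is negligible. Both claims follow.
\end{proof}

\section{From moments to the maximum}

\begin{proof}[Proof of Proposition \ref{prop:max}]
Put $\ell=\log N$ and $\delta=1/(N\ell)$. We use the scales $\mathcal R=\{2^i\delta:i\ge0\}\cap(0,1]$ and the grid $\mathcal T=\delta\mathbb Z\cap[0,2\pi)$. Let
\[
Z(z)=\det(1-z\Theta),\qquad Y_r(\theta)=\Re\sum_{k\le N\ell^3}\frac{p_k}ke^{k(-r+i\theta)} .
\]
As $|p_k|\le N$, we have $Y_r(\theta)=\log|Z(e^{-r+i\theta})|+o(1)$, uniformly in $\Theta$, $\theta$ and $r\ge\delta$. Bernstein's inequality gives $\max_{\mathcal T}Y_\delta=\cM+o(1)$.

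\paragraph{Step 1: the barrier.}
The number $\langle h_k,h_k\rangle_a$ is $q^{-k}$ times the number of effective divisors of degree $k$ prime to $\infty$, so it is bounded. By Propositions \ref{prop:arith} and \ref{prop:model}, and since $|h_k|=|h_{N-k}|$, we have $\E|h_k|^2=O(1)$ under both $\PP$ and $\Q$. By Cauchy--Schwarz,
\[
\E\sup_\theta|Z(e^{-r+i\theta})|^2\le\Bigl(\sum_k e^{-kr}\Bigr)\Bigl(\sum_k e^{-kr}\E|h_k|^2\Bigr)=O(r^{-2}).
\]
There are $O(\ell)$ scales. Hence under both measures, with probability $1-O(1/\ell)$,
\begin{equation}\label{eq:barrier}
Y_r(\theta)\le\log(\ell/r)+1\qquad\text{for all }r\in\mathcal R\text{ and all }\theta .
\end{equation}

\paragraph{Step 2: counting high points.}
Let $\cS^*$ count the $\theta\in\mathcal T$ such that $Y_\delta(\theta)\ge m_N+y-1$ and $Y_r(\theta)\le\log(\ell/r)+2$ for all $r\in\mathcal R$. We claim that
\begin{equation}\label{eq:tail}
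\E_\Q\exp\bigl(\cS^*/(C\ell^7)\bigr)\le C .
\end{equation}
Take grid points $\theta_1<\dots<\theta_K$ in an interval $I$ of length less than $1$. Let $r_1=\max\mathcal R$, and for $i\ge2$ let $r_i$ be the largest scale not exceeding $\theta_i-\theta_{i-1}$. Put $t_k=\sum_i(e^{-k\delta}-e^{-kr_i})e^{\sqrt{-1}\,k\theta_i}$. If all $K$ points are counted, then
\[
\log|\cE_t|\ge\sum_i\bigl(\log(Nr_i)-2\log\ell\bigr).
\]
In $\sum_k|t_k|^2/k$, the $i$th diagonal term is at most $\log(r_i/\delta)$. Write each difference of exponentials as an integral and sum over $k$. This bounds the term of a pair $i'<i$ by
\[
C\int_0^{r_i}\!\!\int_0^{r_{i'}}\frac{du'\,du}{(u+u'+\theta_i-\theta_{i'})^2}.
\]
For fixed $i$, the ranges of $u'+\theta_i-\theta_{i'}$ are disjoint and lie in $[r_i,\infty)$. So the sum over $i'<i$ is $O(1)$. By \eqref{eq:laplace} and Markov's inequality, the $\Ha$-probability that all points are counted is at most $\prod_iC\ell^4(r_i/\delta)(Nr_i)^{-2}$.

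At most $\prod_i(Cr_i/\delta)$ configurations give the same sequence $(r_i)$. Summing over sequences, the count $\cS^*_I$ in $I$ satisfies $\E_\Ha\binom{\cS_I^*}K\le(C\ell^7)^K$ for every $K$. Thus $\E_\Ha(1+1/(2C\ell^7))^{\cS^*_I}\le2$. Cover the circle by seven intervals. H\"older's inequality and Proposition \ref{prop:model} then give \eqref{eq:tail}.

\paragraph{Step 3: a polynomial count.}
Let $T=\ell^{13}$ and $K=\lceil\ell^8\rceil$. Choose a polynomial $\chi\ge0$ of degree $O(T\ell)$ such that $\chi\le1$ on $[-T,T]$, $\chi\le N^{-3}$ on $[-T,-1]$, and $\chi\ge1-N^{-3}$ on $[0,T]$. (Take a Jackson approximation of degree $O(T)$ to a step, compose it with a binomial tail of degree $O(\ell)$, and square.) Define
\[
\cS=\sum_{\theta\in\mathcal T}\chi\Bigl(\frac2\epsilon\bigl(Y_\delta(\theta)-m_N-y\bigr)\Bigr)\prod_{r\in\mathcal R}\chi\bigl(\log(\ell/r)+1-Y_r(\theta)\bigr)\ \ge0 .
\]
Let $\mathscr G$ be the event that $|Y_r(\theta)|\le\epsilon T/4$ on $\mathcal R\times\mathcal T$. On $\mathscr G$ we have $\cS\le\cS^*+1$, and
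\begin{equation}\label{eq:dichotomy}
\cS\le1/N\ \text{ if }\cM\le m_N+y-\epsilon,\qquad \cS\ge1/2\ \text{ if }\cM>m_N+y+\epsilon\text{ and \eqref{eq:barrier} holds}.
\end{equation}
By \eqref{eq:laplace} and H\"older's inequality, each $Y_r(\theta)$ is subgaussian under $\Q$ with variance $O(\ell)$. So $\Q(\mathscr G^c)\le\exp(-T\ell^{12}/C)$. On the other hand, $\cS$ has degree $O(T\ell^2)$ in the $Y_r(\theta)$, so $\cS^K\le\exp(CT\ell^{11})$ everywhere. With \eqref{eq:tail}, this gives
\begin{equation}\label{eq:SK}
\E_\Q\cS^K\le K!\,(C\ell^7)^K .
\end{equation}

\paragraph{Step 4: comparison.}
For $i\le K$, both $\cS^i$ and $Y_r(\theta)^i$ are polynomials of degree $\ell^{O(1)}$ in the traces of powers $|k|\le N\ell^3$. Their coefficients have total modulus $\exp(\ell^{O(1)})$. By Theorem \ref{thm:moments}, their means under $\PP$ and $\Q$ differ by $O(e^{-\sqrt N})$. Markov's inequality with the moment of order $2\lceil\ell\rceil$ then gives $\PP(\mathscr G^c)=o(1)$.

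For fixed real $u$, expand $\cos(u\sqrt\cS)$ in powers of $\cS$ up to order $K-1$. The remainder is at most $u^{2K}\cS^K/(2K)!$. By \eqref{eq:SK}, its mean under either measure is at most $(Cu^2\ell^7/K)^K=o(1)$. Hence $\E_\PP\cos(u\sqrt\cS)-\E_\Q\cos(u\sqrt\cS)\to0$. Averaging over a centered Gaussian $u$ of variance $2B$, we get $\E_\PP e^{-B\cS}-\E_\Q e^{-B\cS}\to0$ for each $B>0$. By \eqref{eq:dichotomy},
\[
\PP(\cM\le m_N+y-\epsilon)\le\E_\Q e^{-B\cS}+o(1)\le\Q(\cM\le m_N+y+\epsilon)+e^{-B/2}+o(1).
\]
Let $B\to\infty$. The same argument applies with $\PP$ and $\Q$ exchanged.
\end{proof}

\section{Poincar\'e series and unstable bundles}

In this section we prove Proposition \ref{prop:arith}, apart from one estimate which is left to Section \ref{sec:ct}.

\subsection{Random Euler products}

Let $\fF$ be the restricted tensor product of copies of $\Lambda$ over the places $x\neq\infty$. It has the orthonormal basis $s_\bla=\prod_xs^{(x)}_{\lambda_x}$, graded by $\deg\bla=\sum_x|\lambda_x|\deg x$. We evaluate it at $\pi$ by substituting the reciprocal roots of the Euler factors. By \cite{Laf}, these have modulus $1$ for $x\ne Q$, and modulus at most $1$ at $Q$. Embed $\Lambda$ in $\fF$ by
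\begin{equation}\label{eq:embed}
p_k\mapsto q^{-k/2}\sum_{\deg x\mid k}\deg x\cdot p^{(x)}_{k/\deg x}.
\end{equation}
This is an isometry for $\langle\cdot,\cdot\rangle_a$. On $\mathcal F$ it agrees with the evaluation $p_k=-\tr\Theta_\pi^k$. We write $G[T]$ for the image of $G\in\Lambda$ when the sum in \eqref{eq:embed} is restricted to a set $T$ of places.

Suppose that $\lambda$ is admissible and $|T|\le R$. For every $D'$,
\begin{equation}\label{eq:small}
\text{the part of $s_\lambda$ of degree $\ge D'$ in the variables at $T$ has norm $\lesssim q^{-D'/4}$.}
\end{equation}
Indeed, multiplying the variables at each $x\in T$ by $q_x^{1/4}$ increases the norm of each $\cE_t$ in Lemma \ref{lem:tame} by a factor at most $\exp(Cm^2R)\lesssim1$.

Let $\fF_0$ be spanned by the $s_\bla$ in which every $\lambda_x$ has fewer than $n$ parts and $\lambda_Q=\emptyset$. Write $G_0$ for the orthogonal projection of $G$ on $\fF_0$. Apply \eqref{eq:small} with $T=\{x\}$ and $D'=n\deg x$, and also with $T=\{Q\}$ and $D'=d$. Summing over $x$ shows that
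\begin{equation}\label{eq:proj}
\|s_\lambda-(s_\lambda)_0\|\ \text{is negligible.}
\end{equation}

\subsection{Poincar\'e series}

Let $\sP=\sP_n\subset\GL_n$ be the stabilizer of $e_n$. We use left Haar measure on $\sP(\A)$. It and the measure on $\GL_n(\A)$ are normalized so that $\sP(\A)\cap K_1=\prod_x\sP(\OO_x)$ and $K_1$ have volume one. Let $\mathcal P$ be the space of $V_\rho$-valued functions on $\sP(F)\backslash\sP(\A)$ which transform as in $\mathcal A$ under $\sP(\A)\cap K_1$. Extend $\Phi\in\mathcal P$ equivariantly to $\sP(\A)K_1$, and by zero elsewhere, and put
\[
\Eis\Phi(g)\coloneqq\sum_{\gamma\in\sP(F)\backslash\GL_n(F)}\Phi(\gamma g).
\]
Then $\Eis\Phi\in\mathcal A$, and $\Eis$ is adjoint to restriction.

Let $G=\sum_\bla G_\bla s_\bla\in\fF_0$ have real coefficients. Let $W_G$ be the Whittaker function on $\sP(\A)$, equivariant on the right as above, which is supported on the double cosets of the elements $y_0\varpi^\bla$ and satisfies
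\[
W_G(y_0\varpi^\bla)=\delta_n^{1/2}(\varpi^\bla)\,G_\bla\,v .
\]
Here $\delta_n$ is the modulus character of the Borel subgroup, and $v\in V_\rho$ is a fixed Whittaker vector. Put $\Phi_G(p)=\sum_{\gamma\in\sU_n(F)\backslash\sP(F)}W_G(\gamma p)$. This is the Whittaker expansion of a cuspidal function on $\sP$. By Parseval's identity, we can normalize $v$ so that $\langle\Phi_G,\Phi_{G'}\rangle=\langle G,G'\rangle$.

To $g\in\GL_n(\A)$ attach the vector bundle $E$ with generic fiber $F^n$ and local lattices $\OO_x^ng_x^{-1}$. A point of $\sP(\A)$ gives a pair $(E,s)$, where $s=e_n$ is a nowhere vanishing section. The terms of $\Eis\Phi$ at this point are indexed by sections congruent to $s$ modulo $Q$. So there are at most $|H^0(E(-Q))|$ of them, and
\begin{equation}\label{eq:good}
\Eis\Phi=\Phi\quad\text{at all points with }H^0(E(-Q))=0 .
\end{equation}
On the support of $\Phi_G$, the bundle has a full flag beginning with $s$, whose graded pieces have degrees
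\begin{equation}\label{eq:flag}
-(n-i)\kappa+\sum_x\lambda_{x,i}\deg x,\qquad i=n,\dots,1,
\end{equation}
for some $\bla$ occurring in $G$. In particular, every subbundle has degree at most $\deg G$.

For $G=1$ all the degrees \eqref{eq:flag} are nonpositive, so $\|\Eis\Phi_1\|=1$ by \eqref{eq:good}. If $\phi$ belongs to $\pi$, unfolding and Shintani's formula \cite{Shi} show that $\langle\Eis\Phi_G,\phi\rangle$ is a fixed multiple of $\overline{G(\pi)}\langle v,W_\phi(y_0)\rangle$. The spectral decomposition of $\mathcal A$ therefore gives
\begin{equation}\label{eq:spectral}
\E_{\PP^+}[\overline GG']=\langle\Eis\Phi_G,\Eis\Phi_{G'}\rangle .
\end{equation}

We also have
\begin{equation}\label{eq:old}
\PP^+(\pi\notin\mathcal F)\le(q-1)/(q^d-1).
\end{equation}
Indeed, the left side is the average, over scalars $\alpha\in(\OO_Q/\varpi_Q)^\times$, of the inner product of $\Eis\Phi_1$ with its translate by $\alpha$. A nonzero term requires points $(E,s)$ and $(E,s')$ in the support of $\Phi_1$ with $s'\equiv\alpha s$ modulo $Q$. The image of $s'$ in $E/\OO s$ then vanishes at $Q$, so it is zero by \eqref{eq:flag}. This forces $\alpha\in\F_q^\times$.

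\subsection{Unstable bundles}

Let $\mu_1\ge\dots\ge\mu_n$ be the Harder--Narasimhan slopes of $E$, and write $\mu_{\max}$, $\mu_{\min}$ for the extreme slopes of a bundle. By Serre duality,
\begin{equation}\label{eq:serre}
\mu_{\min}(E_1)>\mu_{\max}(E_2)+\kappa\quad\Longrightarrow\quad H^1\bigl(\mathcal Hom(E_2,E_1)(-\infty)\bigr)=0 .
\end{equation}
In that case, $\Hom(E_2,E_1)$ surjects onto its fiber at $\infty$. We combine this with the cuspidality of $\rho$. If the automorphisms of a point fill a nontrivial unipotent radical in the fiber at $\infty$, then every $\rho$-equivariant function vanishes at that point.

Call $(E,s)$ \emph{relevant} if its positive slopes have sum at most $2M$ and some element of $\mathcal P$ is nonzero there. If $\deg G\le2M$, then $\Phi_G$ is supported on relevant points.

\begin{lemma}\label{lem:HN}
Let $(E,s)$ be relevant, with $H^0(E(-Q))\ne0$. Then there is a subbundle $E_1$ of rank $1\le j\le J$, with $\mu_{\min}(E_1)\ge d-J\Gamma$, such that the following holds. The image of $s$ in $E_2=E/E_1$ is nonzero, its zero divisor $c$ has degree at most $R$, and
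\begin{equation}\label{eq:gap}
\mu_{\min}(E_1)>\mu_{\max}(E_2/\OO(c))+\kappa .
\end{equation}
If moreover some element of $\mathcal A$ is nonzero at this point, then $\dim H^0(E(-Q))=O(J^2\Gamma)$.
\end{lemma}

\begin{proof}
There is a step $E^\flat\ne E$ of the Harder--Narasimhan filtration with $\mu_{\max}(E/E^\flat)\le R$, such that either $E^\flat=0$ or the gap in slopes at $E^\flat$ exceeds $\kappa$. Otherwise at least $\min(n,R/(2\kappa))$ slopes would be at least $R/2$, and their sum would exceed $2M$.

If $s$ lay in $E^\flat$, it would be fixed by all $1+u$ with $u\in\Hom(E/E^\flat,E^\flat)$. By \eqref{eq:serre} and cuspidality, this contradicts relevance. So $s$ has nonzero image in $E/E^\flat$, with a zero divisor $c'$ of degree at most $R$. Taking preimages of subbundles shows that $\mu_{\max}((E/E^\flat)/\OO(c'))\le2R$.

We have $\mu_1\ge d$, at most $J$ slopes are $\ge d/2$, and $J\Gamma\le d/2$. Hence the first index $j$ with $\mu_j-\mu_{j+1}>\Gamma$ satisfies $j\le J$ and $\mu_j\ge\mu_1-J\Gamma$. Let $E_1$ be the corresponding step. It lies in $E^\flat$, so $c\le c'$. The sheaf $E^\flat/E_1$ embeds in $E_2/\OO(c)$, with colength $\deg(c'-c)\le R$ in its saturation. The quotient by this saturation is $(E/E^\flat)/\OO(c')$. Therefore
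\[
\mu_{\max}(E_2/\OO(c))\le\max(\mu_{j+1}+R,\,2R)<\mu_j-\kappa,
\]
which is \eqref{eq:gap}.

For the last claim, let $E_2'=E_2+\OO(Q)s$. Since $\deg c<d$, this is an extension of $E_2/\OO(c)$ by $\OO(c+Q)$. Each $u\in\Hom(E_2',E_1)$ gives an automorphism $1+u$ of $E$ which fixes $s$ modulo $Q$. If $\mu_j>d+R+\kappa$, then \eqref{eq:serre} applies to $E_2'$, and all of $\mathcal A$ vanishes at the point. Otherwise $\mu_1\le d+(J+1)\Gamma$, and
\[
\dim H^0(E(-Q))\le\sum_{i:\,\mu_i\ge d}(\mu_i-d+1)=O(J^2\Gamma).\qedhere
\]
\end{proof}

\begin{lemma}[Large sieve]\label{lem:sieve}
If $\Phi\in\mathcal P$ is square integrable and supported on relevant points, then $\|\Eis\Phi\|\lesssim\|\Phi\|$. If $G\in\fF$ is real and of degree at most $2M$, then $\|G\|_{L^2(\PP^+)}\lesssim\|G\|$.
\end{lemma}

\begin{proof}
Wherever $\Eis\Phi\ne0$, the sum defining it has at most $q^{O(J^2\Gamma)}\lesssim1$ nonzero terms, by Lemma \ref{lem:HN}. Cauchy--Schwarz and unfolding give the first claim. By \eqref{eq:spectral}, this gives the second claim on $\fF_0$.

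A basis vector with more than $n$ parts at some place vanishes on $\mathcal F^+$. Any other basis vector equals, as a function on $\mathcal F^+$, a basis vector of $\fF_0$ times
\[
s^{(Q)}_{\lambda_Q}\prod_{x\ne Q}(\det\nolimits_x)^{\lambda_{x,n}},
\]
where $\det_x$ is the product of the Satake parameters at $x$. These factors are indexed by a partition of size at most $2M/d$ and an effective divisor of degree at most $2M/n$. There are $\lesssim1$ of them, and each is bounded by $n^{2M/d}\lesssim1$. The triangle inequality finishes the proof.
\end{proof}

Let $\mathcal B$ be the set of relevant points with $H^0(E(-Q))\neq0$. The following is proved in Section \ref{sec:ct}.

\begin{proposition}\label{prop:bad}
If $\xi$ is short, then $\|\mathbf 1_{\mathcal B}\Phi_{(s_\xi)_0}\|$ is negligible.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:arith}]
Put $\Phi=\Phi_{(s_\lambda)_0}$ and $\Phi'=\Phi_{(s_\xi)_0}$. By adjointness and \eqref{eq:good},
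\[
\langle\Eis\Phi,\Eis\Phi'\rangle-\langle\Phi,\Phi'\rangle=\langle\Eis\Phi,\Eis(\mathbf 1_{\mathcal B}\Phi')\rangle-\langle\Phi,\mathbf 1_{\mathcal B}\Phi'\rangle .
\]
This is negligible by Lemmas \ref{lem:tame} and \ref{lem:sieve} and Proposition \ref{prop:bad}. Together with \eqref{eq:spectral}, \eqref{eq:proj} and Lemma \ref{lem:sieve}, it proves the proposition for $\PP^+$. Lemma \ref{lem:sieve}, applied to $s_\lambda^2$ and $s_\xi^2$, shows that the fourth moments of $s_\lambda$ and $s_\xi$ are $\lesssim1$. By H\"older's inequality and \eqref{eq:old}, we may replace $\PP^+$ by $\PP$.
\end{proof}

\section{Constant term estimates}\label{sec:ct}

Fix $1\le j\le J$. Put $n'=n-j-1$ and $V_j=\langle e_1,\dots,e_j\rangle$. For $p\in\sP(\A)$, let $E_1$ be the subbundle with generic fiber $V_j$, let $E_2=E/E_1$, and let $c(p)$ be the zero divisor of $s$ in $E_2$.

Embed $\GL_j$ and $\sP_{j+1}$ in the upper left corner of $\GL_n$, and $\sU_{n-j}\subset\sP_{n-j}$ in the lower right corner. Let $\sB_i$ be the group of matrices $1+b$ with $b$ supported in row $j+i$ and columns $1,\dots,j$. Let $\sC_i$ be its transpose, and $\sB=\sB_1\cdots\sB_{n'}$. The stabilizer of $V_j$ in $\sP$ is $\sB\rtimes(\GL_j\times\sP_{n-j})$. For $0\le i\le n'$, define the unipotent group
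\[
\sH_i\coloneqq\sU_{n-j}\,\sB_1\cdots\sB_i\,\sC_{i+2}\cdots\sC_{n'+1}.
\]
Extend $\psi$ from $\sU_{n-j}$ to $\sH_i$, trivially on the other factors. Let $\Phi^{(i)}$ be the $(\sH_i,\psi)$-Fourier coefficient of $\Phi$, and put
\[
\widetilde W_G(p)\coloneqq\int_{\sB(\A)}W_G(bp)\,db .
\]

\subsection{Exchange of roots}

For $e\ge0$, let $\Omega(e)$ be the set of $p\in\sP(\A)$ with
\[
\prod_x\max\bigl(1,|\fa|_x^{n'}\|p_x^{-1}e_{j+1}^{\mathsf T}\|_x\bigr)\le q^e .
\]
It is left invariant under $\GL_j(\A)$ and under every $\sH_i(\A)$, since these groups fix the column $e_{j+1}^{\mathsf T}$.

\begin{lemma}\label{lem:exchange}
For real $G\in\fF_0$, we have $\Phi_G^{(n')}(p)=\sum_{\gamma\in\sU_j(F)\backslash\GL_j(F)}\widetilde W_G(\gamma p)$, and
\[
\int_{\GL_j(F)\sH_{n'}(F)\backslash\Omega(e)}|\Phi_G^{(n')}|^2\le q^{Cj(e+j)}\|G\|^2 .
\]
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_G$, and let $\Phi^\circ$ be its $\psi$-coefficient along $\sH_{i-1}\cap\sH_i$. The groups $\sB_i$ and $\sC_{i+1}$ normalize this intersection and preserve its character. Their commutator is a perfect pairing into the entry $(j+i,j+i+1)$. Fourier expansion along $\sC_{i+1}$ and along $\sB_i$ gives two orthogonal expansions,
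\[
\Phi^\circ(p)=\sum_{b\in\sB_i(F)}\Phi^{(i-1)}(bp)=\sum_{b\in\sC_{i+1}(F)}\Phi^{(i)}(bp).
\]
Integrating the first one gives $\Phi^{(i)}(p)=\int_{\sB_i(\A)}\Phi^{(i-1)}(bp)\,db$. Now $\sH_0$ is the unipotent radical of type $(j+1,1,\dots,1)$, so $\Phi^{(0)}(p)=\sum_{\gamma\in\sU_j(F)\backslash\GL_j(F)}W_G(\gamma p)$. This proves the first claim.

Apply Parseval's identity to both expansions and unfold. It follows that the integral of $|\Phi^{(i)}|^2$ over $\GL_j(F)\sH_i(F)\backslash\Omega(e)$ does not depend on $i$, so we may take $i=0$. The function $\Phi^{(0)}$ is left invariant under $\sP_{j+1}(F)$, and its squared norm on $\sP_{j+1}(F)\sH_0(F)\backslash\sP(\A)$ is $\|G\|^2$. It remains to count, for $p$ with $W_G(p)\ne0$, the cosets $\gamma\in\GL_j(F)\backslash\sP_{j+1}(F)$ with $\gamma p\in\Omega(e)$.

Such a coset is determined by the linear form $\gamma^{-1}e_{j+1}^{\mathsf T}$, which is $1$ on $e_{j+1}$ and vanishes on $e_{j+2},\dots,e_n$. The condition says that this form maps $E$ into $\mathcal L(\mathfrak e)$. Here $\mathcal L$ is a fixed line bundle of degree $-n'\kappa$, and $\mathfrak e$ is one of the $O(q^e)$ effective divisors of degree at most $e$. For a given $\mathfrak e$, the difference of two such forms factors through the rank $j$ quotient of $E$ made of the pieces $i\le j$ in \eqref{eq:flag}. These pieces have degree at least $-(n'+j)\kappa$. So each $\mathfrak e$ allows at most $q^{j(e+j\kappa+1)}$ forms.
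\end{proof}

\subsection{Local computations}

When $G$ is a basis vector, $\widetilde W_G$ is a product of local integrals $\widetilde W_x$. The basis $e_{j+1},\dots,e_n$ gives a flag of $E_2$, beginning with the line through $e_n$. Define $\nu_x\in\mathbb Z^{n-j}$ by requiring that the graded piece spanned by $e_{j+i}$ be generated at $x$ by $\fa_x^{-(n-j-i)}\varpi_x^{-\nu_{x,i}}e_{j+i}$. The last entry of $\nu_x$ is the multiplicity $c_x$ of $x$ in $c(p)$, and
\begin{equation}\label{eq:nu}
|\fa|_x^{n'}\|p_x^{-1}e_{j+1}^{\mathsf T}\|_x=q_x^{\nu_{x,1}},\qquad \deg E_2=-\kappa\binom{n-j}2+\sum_{x,i}\nu_{x,i}\deg x .
\end{equation}

\begin{lemma}\label{lem:support}
Let $G=s_\bla\in\fF_0$, and suppose that $\widetilde W_x(p)\ne0$. Then $\nu_x$ is a partition. If $x=\infty$, all its entries equal $c_x$. If $x\ne\infty$, then $\nu_{x,1}\le c_x+|\lambda_x|+j$.
\end{lemma}

\begin{proof}
Let $L\subset V=F_x^n$ be the lattice of $p$. For $1\le i<n-j$, let $V'=V_j+\langle e_{j+i+1},\dots,e_n\rangle$. The elements $1+u$, with $u\in\Hom(V/V',V')$, lie in $\sH_{n'}$. When $u$ preserves $L$, the entry on which $\psi$ depends ranges over $\fa_x\varpi_x^{\nu_{x,i}-\nu_{x,i+1}}\OO_x$. If $\nu_{x,i}<\nu_{x,i+1}$, then $\psi$ is nontrivial on elements which act trivially on the right, so $\widetilde W_x(p)=0$. If $x=\infty$ and $\nu_{x,i}>\nu_{x,i+1}$, then $\widetilde W_x(p)$ is fixed by a unipotent radical, so it vanishes by cuspidality. This proves the first two claims.

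Now let $x\ne\infty$, and drop it from the notation. After a left translation by $y_0$, we may assume that $\psi$ is unramified. Regard $W$ as a Whittaker function on all lattices, supported on those of Iwasawa type $\lambda$, and extend $\widetilde W$ accordingly. If $s\in L$ and $l>|\lambda|$, then
\[
\sum_{L'\supset L,\ \operatorname{length}(L'/L)=l}W(L')=0 .
\]
Indeed, the sum is a Whittaker function of $L$, so it vanishes unless the type of $L$ is dominant. In that case the type is a partition, since $s\in L$, and every term is zero by degree. The same identity holds for $\widetilde W$.

Put $L_1=L\cap V_j$. The M\"obius function of a finite $\OO$-module generated by $j$ elements vanishes if the length exceeds $j$. M\"obius inversion over $L'\cap V_j$ therefore gives
\begin{equation}\label{eq:mobius}
\sum_{L'\supset L,\ \operatorname{length}(L'/L)=l,\ L'\cap V_j=L_1}\widetilde W(L')=0\qquad(s\in L,\ l>|\lambda|+j).
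\end{equation}

A lattice meeting $V_j$ in $L_1$ is given by its image $L_2\subset V/V_j$ and a homomorphism $\theta:L_2\to V_j/L_1$. Its $\sB$-orbit is given by $L_2$ and the restriction of $\theta$ to $L_2\cap F_xs$. Fix $L_1$, and the restriction $\theta_0$ of $\theta$ to $\varpi^{-c}\OO s$, to be those of the point $p$. For $L_2\ni\varpi^{-c}s$, let $f(L_2)$ be the average of $\widetilde W$ over the extensions of $\theta_0$ to $L_2\cap F_xs$. This is a Whittaker function for $\GL_{n-j}$. Let $f_\nu$ be its value at type $\nu$, divided by $\delta_{n-j}^{1/2}(\varpi^\nu)$.

In \eqref{eq:mobius}, each $L_2'\supset L_2$ has $q_x^{jl}$ lifts, and these are equidistributed among the relevant extensions. By the Pieri rule for Hecke operators, \eqref{eq:mobius} says that $\sum_{\tilde\nu} f_{\tilde\nu}=0$, where $\tilde\nu/\nu^-$ ranges over horizontal strips of size $l$. Here $\nu^-$ is any partition with last entry $c$.

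Suppose that the claimed bound fails. Among partitions of the same size as the type of $p$, with last entry $c$ and $f_\nu\ne0$, choose $\nu$ with $\nu_1$ maximal. Take $l=\nu_1-c$ and $\nu^-=(\nu_2,\dots,\nu_{n-j},c)$. Then $\nu$ is one of the $\tilde\nu$. Every other $\tilde\nu$ has the same size, last entry $c$ and a larger first entry. Hence $f_\nu=0$, a contradiction.
\end{proof}

At the places with $c_x=0$ we need an exact formula. For a symmetric Laurent polynomial $f=\sum_\lambda f_\lambda s_\lambda$ in $r$ variables, let $w_f$ be the spherical Whittaker function on $\GL_r(F_x)$ with $w_f(\varpi^\lambda)=\delta_r^{1/2}(\varpi^\lambda)f_\lambda$. By \cite{Shi}, $w_f=f(T)w_1$, where $f(T)$ is the corresponding Hecke operator. We use the same notation on $\GL_j\times\GL_{n'}$, with variables $\alpha$ and $\beta$.

\begin{lemma}\label{lem:CS}
Let $x\ne\infty$, and let $W_x$ be attached to a symmetric polynomial $G_x$ in $n-1$ variables. Put $\Delta(h,h')=|\det h|^{-n'}|\det h'|^{j+1}$. Up to a constant independent of $G_x$,
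\[
\widetilde W_x\bigl(y_0\diag(h,h',1)\bigr)=\Delta(h,h')^{1/2}w_f(h,h'),\qquad f=G_x(q_x^{-1/2}\alpha,\beta)\prod_{i,i'}\bigl(1-q_x^{-1/2}\alpha_i^{-1}\beta_{i'}\bigr).
\]
\end{lemma}

\begin{proof}
We have $W_x(y_0\diag(g,1))=|\det g|^{1/2}w_{G_x}(g)$. The group $\sB$ is the unipotent radical of a lower parabolic subgroup of $\GL_{n-1}$, with modulus $\delta_\sB=|\det h|^{-n'}|\det h'|^j$. Integration over $\sB$, divided by $\delta_\sB^{1/2}$, intertwines the Hecke algebras through the Satake isomorphism. It therefore sends $w_{G_x}$ to $w_{G_xf_0}$, for some $f_0$ independent of $G_x$.

To find $f_0$, take $G_x=1$ and pair with a spherical Whittaker function of the Levi subgroup. The result is the Jacquet integral of the induced spherical vector at the identity. By \cite[Theorem 5.4]{CS}, $f_0=\prod_{i,i'}(1-q_x^{-1}\alpha_i^{-1}\beta_{i'})$. The remaining factor $|\det h|^{1/2}$ replaces $\alpha$ by $q_x^{-1/2}\alpha$.
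\end{proof}

In these coordinates, left Haar measure has density $\Delta^{-1}$. The factor $\Delta^{1/2}$ therefore disappears from all $L^2$ norms.

\subsection{Proof of Proposition \ref{prop:bad}}

By Lemma \ref{lem:HN}, $\mathcal B$ is covered by $O(Jq^R)\lesssim1$ sets $\mathcal B_{j,c}$, on each of which the conclusion of that lemma holds with given $j$ and $c$. Fix one of them. Let $S$ consist of $\infty$ and the places in $c$. Then $Q\notin S$.

\paragraph{Step 1: truncation.}
Let $S_1=S\setminus\{\infty\}$, and let $S_2$ be the set of places outside $S\cup\{Q\}$. Then
\[
(s_\xi)_0=\sum_{\zeta,\eta}c^\xi_{\zeta\eta}\,(s_\zeta[S_1])_0\,(s_\eta[S_2])_0 .
\]
By \eqref{eq:small}, the sum of the terms with $|\zeta|>D$ has negligible norm. By Lemma \ref{lem:tame}, it is enough to treat
\[
G=G_S\cdot(s_\eta[S_2])_0,\qquad G_S=(s_\zeta[S_1])_0,\qquad |\zeta|\le D,\quad \eta\text{ short}.
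\]
Here $\|G_S\|\lesssim1$.

\paragraph{Step 2: passage to the constant term.}
Represent each point of $\mathcal B_{j,c}$ by an element $p$ for which its subbundle $E_1$ has generic fiber $V_j$. The group $\sB$ is the generic fiber of $\mathcal Hom(E_2/\OO(c),E_1)$. By \eqref{eq:gap} and \eqref{eq:serre}, $\Phi_G(bp)$ does not depend on $b\in\sB(\A)$. So $\Phi_G(p)$ equals its constant term along $\sB$.

This constant term is cuspidal on $\sP_{n-j}$. Indeed, $\sB$ and any standard unipotent radical of $\sP_{n-j}$ generate a group which contains a unipotent radical of $\GL_n$. Parseval's identity on $\sP_{n-j}$ gives
\begin{equation}\label{eq:mass}
\|\mathbf 1_{\mathcal B_{j,c}}\Phi_G\|^2\le\int_{\GL_j(F)\sH_{n'}(F)\backslash\sP(\A)}|\Phi_G^{(n')}|^2\;\mathbf 1\{c(p)=c,\ \deg E_1\ge j(d-J\Gamma)\}.
\end{equation}
Write $\bnu=(\nu_x)_{x\notin S}$. Where the integrand is nonzero, $\deg E=-\kappa\binom n2+|\zeta|+|\eta|$. By \eqref{eq:nu} and Lemma \ref{lem:support},
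\[
j(d-J\Gamma)\le\deg E_1\le D+|\eta|-\deg\bnu-\kappa j(n-j).
\]
Since $N=\kappa n+d$, this forces
\begin{equation}\label{eq:deficit}
\deg\bnu\le|\eta|-\tfrac9{10}jN .
\end{equation}

\paragraph{Step 3: Hecke operators on $\GL_j$.}
Decompose the integral \eqref{eq:mass} into orbits of $\GL_j(\A)\sH_{n'}(\A)$, modulo the compact subgroup on the right. The orbits are indexed by $\bnu$ and by local data $p_S$ at $S$. On each orbit, multiply $\Phi_G^{(n')}$ by the square root of the density of the measure. This gives a function $\Psi_{\bnu,p_S}$ on $\GL_j(F)\backslash\GL_j(\A)$. Let $\Psi_{p_S}$ be the function obtained in the same way from $G_S$, with $\bnu=0$. By Lemmas \ref{lem:exchange} and \ref{lem:CS},
\[
\Psi_{\bnu,p_S}=f_\bnu(T)\,\Psi_{p_S},
\]
where the Hecke operators $f_\bnu(T)$, which act outside $S$, are defined by
\begin{equation}\label{eq:gen}
\sum_\bnu f_\bnu(\alpha)s_\bnu(\beta)=s_\eta[S_2]\bigl((q_x^{-1/2}\alpha_x,\beta_x)_x\bigr)\prod_{x\notin S}\prod_{i,i'}\bigl(1-q_x^{-1/2}\alpha_{x,i}^{-1}\beta_{x,i'}\bigr).
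\end{equation}
By Lemma \ref{lem:support} and \eqref{eq:nu}, all the $\Psi_{p_S}$ are supported in $\Omega(e)$, with $e=D+(j+1)R\le2D$. Lemma \ref{lem:exchange} gives
\begin{equation}\label{eq:basic}
\sum_{p_S}\|\Psi_{p_S}\|^2\lesssim q^{CjD}.
\end{equation}

We next describe the spectrum of $\Psi_{p_S}$. It is the Poincar\'e series of a function with compact support modulo $\sU_j(\A)$. To see this at $x\in S$, let $y_1,\dots,y_j$ be the Iwasawa coordinates on $\GL_j$. Smoothness bounds each $|y_i/y_{i+1}|$ above. The support of $W_x$ bounds $|y_1|$ below and bounds $|y_1\cdots y_j|$ above and below. So all the $|y_i|$ lie in a compact range.

Such a Poincar\'e series is orthogonal to all nongeneric automorphic forms. By \cite{MW1,MW2}, its spectral measure is therefore carried by representations $\sigma$ induced from unitary cuspidal representations $\sigma_i$, whose ranks add up to $j$.

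At $x\in S$, split the lattice as $L_1\oplus L_2$. An automorphism of $L_1$ congruent to $1$ modulo $\varpi_x^{c_x+1}$ extends to an automorphism of the lattice which fixes $s$, lies in $\GL_j\cdot\sB$, and is congruent to $1$ modulo $\varpi_x$. Hence $\Psi_{p_S}$ is invariant under a conjugate of the principal congruence subgroup of level $c_x+1$. Each $\sigma_i$ thus has depth at most $c_x$, and conductor exponent at most $c_x+1$ times its rank. So the functions $L(s,\sigma_i)$ have $O(jR)$ zeros in all.

By the spectral theorem and \eqref{eq:basic}, the right side of \eqref{eq:mass} is
\begin{equation}\label{eq:sup}
\lesssim q^{CjD}\sup_\sigma\sum_{\bnu\text{ as in }\eqref{eq:deficit}}|f_\bnu(\sigma)|^2 .
\end{equation}

\paragraph{Step 4: the Riemann hypothesis.}
Fix such a $\sigma$. Its Satake parameters $\alpha_x$ are unitary by \cite{Laf}. In \eqref{eq:gen}, the function $s_\eta$ is evaluated at $p_k=u_k+p_k[S_2](\beta)$, where
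\[
u_k=q^{-k}\sum_{x\in S_2,\ \deg x\mid k}\deg x\cdot\tr\alpha_x^{k/\deg x}.
\]
By the Riemann hypothesis \cite{Laf,Del},
\[
u_k=z_1^k+\dots+z_{j'}^k+v_k,\qquad j'\le j,\quad|z_i|=1,\quad|v_k|\le CjRq^{-k/2}.
\]
The $z_i$ come from the poles of those $L(s,\sigma_i)$ for which $\sigma_i$ is a character of the degree. The remainder $v_k$ also absorbs the omitted Euler factors.

Expand $s_\eta$ as a polynomial in the $z_i$, the $v_k$ and the $\beta_x$, giving $v_k$ weight $k$. It is homogeneous of weight $|\eta|$. Because $\eta$ is short, its degree in each $z_i$ is at most $N/2$. The last product in \eqref{eq:gen} can only increase the degree in $\beta$. By \eqref{eq:deficit}, only terms of weight at least
\[
\tfrac9{10}jN-\tfrac12jN=\tfrac25jN
\]
in the $v_k$ contribute to \eqref{eq:sup}.

Extract these terms by Cauchy's formula, replacing $v_k$ by $u^kv_k$ with $|u|=q^{1/4}$. This gains a factor $O(q^{-jN/10})$. Then replace $s_\eta$ by $\cE_t$, using Lemma \ref{lem:tame}. The factor which does not involve $\beta$ is at most
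\[
\exp\Bigl(2m\sum_k\frac{(1-1/M)^k}k\bigl(j+q^{k/4}|v_k|\bigr)\Bigr)\le\exp(CmjR)\lesssim1 .
\]
The other factor, including the last product in \eqref{eq:gen}, has the form
\[
\exp\Bigl(\sum_{x\notin S}\sum_{l\ge1}\frac{\tau_{x,l}}l\,q_x^{-l/2}p_l(\beta_x)\Bigr),\qquad|\tau_{x,l}|\le2m+j .
\]
Weight its terms of degree $k$ by $(1-1/M)^k$ and apply the Cauchy identity. This shows that its part of degree at most $M$ has squared norm at most $\exp(C(m+j)^2\log M)\lesssim1$ in the basis $s_\bnu$.

The sum in \eqref{eq:sup} is therefore $\lesssim q^{-jN/5}$. As $D=o(N)$, we conclude that
\[
\|\mathbf 1_{\mathcal B_{j,c}}\Phi_G\|^2\lesssim q^{CjD-jN/5}\le q^{-N/6}.
\]
This proves Proposition \ref{prop:bad}, and with it Theorems \ref{thm:main} and \ref{thm:moments}. \qed

\end{document}
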